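# Long-Wavelength Gravitino Production and the Damping of the Thermal Goldstino

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gravitino production from a supersymmetric plasma at momenta $k\lesssim g^2T$, which the decoupling argument of Leigh and Rattazzi leaves uncontrolled and later calculations do not reach. We express the $k\to0$ rates through transport coefficients, and find that the damping of the thermal Goldstino contributes at order $1/M^2$, where $M$ is the mediation scale. We show at any coupling that, if hydrodynamics holds at long wavelengths, no momentum region can enhance the total rate beyond $1/M^2$. We then derive the kinetic equation for the supercurrent of a weakly coupled gauge theory. At leading logarithm it gives a closed-form upper bound on the damping for general charged matter, and fixes the damping to $\pm7\%$ in pure super-Yang–Mills theory.

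## 1. Introduction

The number of gravitinoes produced after inflation limits the reheating temperature of a supersymmetric Universe. It is therefore important to have the production rate under control at all momenta.

In hidden sector models supersymmetry is broken at a scale $\sqrt F$, and the visible fields acquire soft masses of order $F/M$. Fischler [1] proposed that the plasma emits Goldstinoes at a rate $T^8/F^2$. Leigh and Rattazzi [2] showed that the rate is instead $1/M^2$ times a correlator of the supersymmetric theory (see also [3]). Their argument that this correlator is finite has two gaps. It relies on the expectation that every mode of non-zero momentum is damped, and perturbation theory fails for $k\lesssim g^2T$. They also left open the damping of the Goldstino-like mode of the plasma, now called the phonino.

The rate for $k\gg gT$ has since been computed [4,5]. As stressed in Ref. [5], these results become extrapolations below $k\sim gT$. The phonino has been studied in the Wess–Zumino model [6] and in hydrodynamics [7], where its dispersion relation is $\omega=\pm vk-iD_sk^2$. The constant $D_s$ is known at strong coupling [8]. Policastro noted there that a perturbative calculation in a gauge theory was lacking, and we know of none since.

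In this paper we address all three questions. For pure $SU(N)$ super-Yang–Mills theory with gaugino mass $m_\lambda$, writing $L=\ln(1/g)$ and $d_G=N^2-1$, we find at leading logarithm

$$
D_s=\frac{c_1}{g^4N^2LT},\qquad \Gamma_{3/2}(0)=\frac{c_2\,d_GT^3}{g^4N^2L\,M_P^2},\qquad \Gamma_\chi(0)=\frac{c_3\,d_G\,m_\lambda^2T^3}{L\,F^2},
\tag{1.1}
$$

$$
19.2<c_1<22.0,\qquad 35<c_2<41,\qquad 0.032<c_3<0.072 .
$$

Here $\Gamma_{3/2}(k)$ and $\Gamma_\chi(k)$ are the rates per mode for helicity 3/2 and for the Goldstino. The constants are determined by an explicit linear equation, which we bound analytically but do not solve.

The plan is as follows. Section 2 derives the long-wavelength rates, in analogy with the relation between graviton emission and shear viscosity [9]. Section 3 bounds the total rate, adapting a dispersion relation used for photons and axions [10]. Both sections hold at any coupling, under one hydrodynamic hypothesis stated below. Section 4 contains the weak-coupling calculation, at the level of rigor usual for kinetic theory [11]. The Appendix proves the numerical bounds.

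## 2. Long-Wavelength Production and Decoupling

Let $\mathcal E$ and $\mathcal P$ be the energy density and pressure. We normalize the supercurrent by

$$
\langle\{S^0_\alpha,Q^\dagger_\beta\}\rangle=\mathcal E\,\delta_{\alpha\beta},\qquad \langle\{S^i_\alpha,Q^\dagger_\beta\}\rangle=\mathcal P\,\sigma^i_{\alpha\beta}.
\tag{2.1}
$$

The densities $S^0_\uparrow$ and $S^0_\downarrow$ then travel along $z$ with velocities $v=\mathcal P/\mathcal E$ and $-v$. We assume $0\le v<1$ in the plasma.

In the hidden vacuum $\mathcal E=-\mathcal P=F^2$ and $S^0=F\chi$. A Goldstino moving along $+z$ is thus the $\downarrow$ component. Its source is $O/F$, where $O=\partial_\mu S^\mu_\downarrow$ is the divergence of the visible current and is of order $F/M$. The helicity 3/2 gravitino has source $S_{3/2}/\sqrt2M_P$, where $S_{3/2}$ is the $J_z=3/2$ component of $S^i_\alpha$. With

$$
\mathcal G_{AB}(\omega,k)=\int_0^\infty\! dt\int\! d^3x\;e^{i\omega t-ikz}\langle\{A(t,\mathbf x),B^\dagger(0)\}\rangle ,
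$$

the rates per mode and the total Goldstino rate per volume are

$$
\Gamma_\chi=\frac{2\,{\rm Re}\,\mathcal G_{OO}(k,k)}{F^2},\qquad
\Gamma_{3/2}=\frac{{\rm Re}\,\mathcal G_{S_{3/2}S_{3/2}}(k,k)}{M_P^2},\qquad
w_\chi=\frac1{\pi^2}\int_0^\infty\! dk\,k^2n_F\Gamma_\chi .
\tag{2.2}
$$

As in Ref. [2], we neglect $m_{3/2}$ and evaluate the correlators in the supersymmetric limit. We assume that this limit has an $R$-symmetry, possibly discrete, which distinguishes $S$ from $S^\dagger$.

A soft term of dimension one has the form $\Phi+\Phi^\dagger$, with $\Phi$ the lowest component of a chiral superfield. Up to phases, $O_\alpha$ is the fermionic component of this superfield. Hence

$$
\{Q^\dagger,O\}=\text{total derivative},\qquad \{Q_\alpha,O_\beta\}=\epsilon_{\alpha\beta}\,\mathcal F ,
\tag{2.3}
$$

where $\mathcal F$ is the highest component. It follows that $O$ overlaps with the density $n=(S^0_\uparrow)^\dagger$, whose velocity is $+v$. We write $O=\mu n+O_\perp$, with $\mu\mathcal E=|\langle\mathcal F\rangle|$.

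For a gaugino mass the Lagrangian is $\frac14\int d^2\theta\,g^{-2}(1-2m_\lambda\theta^2)W^2+{\rm h.c.}$ The mean of $\mathcal F$ is then a derivative with respect to the holomorphic coupling, and

$$
\mu=\frac{m_\lambda}{\mathcal E}\left|g^2\frac{\partial\mathcal P}{\partial g^2}\right| .
\tag{2.4}
$$

Trilinear terms contribute in the same way, through derivatives with respect to the Yukawa couplings.

Write the current of $n$ as $vn+j$. Separating $n$ from all other operators by the projection method [12] gives

$$
\mathcal G_{OO}=\sigma_{OO}+\frac{(\mathcal E\mu-ik\sigma_{Oj})(\mathcal E\mu-ik\sigma_{jO})}{-i\mathcal E(\omega-vk)+k^2\sigma_{jj}} ,
\tag{2.5}
$$

where the $\sigma$'s are correlators with $n$ projected out. The static coefficients have $O(k)$ corrections, which are real for real $k$ and do not affect what follows.

Our *hydrodynamic hypothesis* is that the supercharge densities are the only slow fermionic variables. Precisely, the projected correlators have finite limits as $(\omega,k)\to0$ in the causal domain $|{\rm Im}\,k|\le{\rm Im}\,\omega$. This is the assumption that defines $D_s$, through $\mathcal ED_s=\sigma_{jj}(0)$. It fails in a free theory.

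On the light cone the leading term of (2.5) is $i\mathcal E\mu^2/[(1-v)k]$. This is the Goldstone singularity of Ref. [2], and it does not contribute to the rate. The next term does:

$$
{\rm Re}\,\mathcal G_{OO}\to{\rm Re}\left[\sigma_{OO}+\frac{\mu(\sigma_{Oj}+\sigma_{jO})}{1-v}+\frac{\mu^2\sigma_{jj}}{(1-v)^2}\right]={\rm Re}\,\sigma_{BB},
\qquad B=O_\perp+\frac{\mu j}{1-v}.
\tag{2.6}
$$

At $k=0$ the spin 1/2 and spin 3/2 parts of $B$ do not interfere. Let $\sigma_{1/2}\geq0$ be the contribution of the first, and let $\sigma_{3/2}={\rm Re}\,\mathcal G_{S_{3/2}S_{3/2}}(0)$. The spin 3/2 part of $j$ carries a Clebsch–Gordan coefficient $\sqrt{2/3}$, so

$$
\Gamma_{3/2}(0)=\frac{\sigma_{3/2}}{M_P^2},\qquad
\Gamma_\chi(0)=\frac2{F^2}\left[\sigma_{1/2}+\frac{2\mu^2\sigma_{3/2}}{3(1-v)^2}\right].
\tag{2.7}
$$

In a conformal theory, and to leading order at weak coupling, $j$ has pure spin 3/2 and $\frac23\sigma_{3/2}=\mathcal ED_s$. Thus $\Gamma_\chi(0)$ is finite and of order $1/M^2$. Contrary to the expectation of Ref. [2], it depends on the phonino damping, because the width $D_sk^2$ compensates the squared energy denominator.

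For $k\sim\mu$ the expansion in soft terms must be resummed. The overlap $\mu$ couples $n$ to $S^0_\downarrow$ and acts as a Majorana mass. (A gap from explicit breaking is also known in cold atoms [13].) Neglecting the width,

$$
\mathcal G_{nn}=\frac{i\mathcal E(\omega+vk)}{\omega^2-v^2k^2-\mu^2}.
$$

The phonino therefore does cross the light cone, at $k=\mu/\sqrt{1-v^2}$, and it resonates with a light Goldstino. Inserting $O=\mu n$ in (2.2) gives

$$
w_{\rm res}=\frac{\mathcal E\mu^4}{2\pi F^2(1-v)(1-v^2)} .
\tag{2.8}
$$

At fixed $F$ this is of order $1/M^4$, so the resonance does not spoil decoupling.

## 3. Goldstino production at all momenta: a bound

We now show that the same hypothesis controls the total rate. No assumption about damping at finite momentum is needed. The method is to evaluate hydrodynamics at complex momenta, as in Ref. [14], and insert it in a light-cone dispersion relation [10].

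Approach the light cone along $k=c\,\omega$ with $c<1$, and define

$$
f_c(\tau)=\int d^3x\,\langle\{O(\tau+cz,\mathbf x),O^\dagger(0)\}\rangle .
$$

The anticommutator vanishes at spacelike separation. The integral thus covers a bounded region, in which $\tau$ has the same sign as the time argument. Consequently

$$
\mathcal G_{OO}(\omega,c\omega)=\int_0^\infty d\tau\,e^{i\omega\tau}f_c(\tau).
$$

The Fourier transform of $f_c$ is the spectral function $\varrho_c(\omega)=2{\rm Re}\,\mathcal G_{OO}(\omega,c\omega)$, which is non-negative. Since $O$ has dimension 7/2, it grows as $|\omega|^3$. (A larger dimension would only require more points in the next formula.) For three distinct positive numbers $y_j$, partial fractions give

$$
\int\frac{d\omega}{2\pi}\,\frac{\varrho_c(\omega)}{\prod_j(\omega^2+y_j^2)}
=\sum_{j=1}^3\frac{{\rm Re}\,\mathcal G_{OO}(iy_j,icy_j)}{y_j\prod_{l\ne j}(y_l^2-y_j^2)} .
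\tag{3.1}
$$

Contact terms cancel in this combination.

Choose the $y_j$ small enough for the hypothesis to apply. The denominator in (2.5) is then $\mathcal Ey_j(1-cv)-c^2y_j^2\sigma_{jj}$. Since $v<1$, it stays away from zero as $c\to1$. The right side of (3.1) is therefore bounded uniformly in $c$, by a constant times $F^2/M^2$.

The function $\omega^2n_F(\omega)\prod_j(\omega^2+y_j^2)$ is bounded for $\omega>0$. Positivity of $\varrho_c$ then gives, uniformly as $c\to1$,

$$
w_\chi\le\frac{{\rm const}}{M^2}.
\tag{3.2}
$$

A singularity strong enough to make the total rate diverge, at any momentum, would have to appear as a failure of hydrodynamics at arbitrarily long wavelengths.

At weak coupling we can say more. On the light cone the hard rate grows only logarithmically with $k$ [4,5], and the contact terms, being proportional to $\gamma\cdot k$, drop out. A single point then suffices:

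$$
\int\frac{d\omega}{2\pi}\frac{y\,\varrho_1(\omega)}{\omega^2+y^2}={\rm Re}\,\mathcal G_{OO}(iy,iy).
$$

Using $n_F\le1/2$, the production of all modes below a momentum $\Lambda$ obeys

$$
w_\chi(k<\Lambda)\le\frac{\Lambda^2(\Lambda^2+y^2)}{\pi F^2\,y}\,{\rm Re}\,\mathcal G_{OO}(iy,iy).
\tag{3.3}
$$

Take $y$ to be a small fixed fraction of the collision rate $g^4LT$. The next section shows that $\mathcal G_{OO}$ is then at most of order $m_\lambda^2T^3/L$. For $\Lambda\sim g^2T$, the right side of (3.3) is at most of order $g^4m_\lambda^2T^6/F^2$, whereas the hard rate is of order $g^2Lm_\lambda^2T^6/F^2$. The whole magnetic region, including its non-perturbative part, is thus at most a relative correction of order $g^2$.

## 4. Damping of Temperature Goldstinoes

In this final section we compute the coefficients in (2.7). We take a simple gauge group, massless charged matter with no singlets, and Yukawa couplings no larger than $g$. This includes the color sector of the MSSM, but not hypercharge.

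Let $a$ label the two-state supermultiplets, with color and antiparticles counted separately. Let $\Theta_a(\mathbf p)$ turn the state of higher helicity into that of lower helicity. In terms of the spinors $u_\alpha\bar u_{\dot\alpha}=p_{\alpha\dot\alpha}$, with $|u|^2=2p$, the supercharge is $Q_\alpha=\sum_a\int_pu_\alpha\Theta_a$, where $\int_p=\int d^3p/(2\pi)^3$.

The slow operators are the boson–fermion coherences $X=\sum_a\int_p\xi_a(\mathbf p)\Theta_a(\mathbf p)$. Similar variables have been used for soft fermion propagators [15]. Their norm per volume is

$$
(\xi,\xi)=\langle\{X^\dagger,X\}\rangle=\sum_a\int_p\nu\,|\xi_a|^2,\qquad \nu=n_B+n_F=\frac1{\sinh(p/T)} .
$$

For $k\ll g^2T$ an operator with wave function $\xi$ has the correlator

$$
\mathcal G=(\xi,\mathcal A^{-1}\xi),\qquad \mathcal A=C+i\Omega-i(\omega-k\cos\theta).
\tag{4.1}
$$

Here $C\ge0$ describes collisions and the Hermitian operator $\Omega$ describes energy shifts. By the golden rule, $(\xi,C\xi)=\frac12\int dt\,\langle\{\dot X^\dagger(t),\dot X(0)\}\rangle$, where $\dot X$ is the commutator with the on-shell transition operator.

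Supersymmetry fixes this commutator. Introduce a Grassmann variable $\eta_i$ for each leg, marking the upper state if the leg is incoming and the lower state if it is outgoing. Two multiplets with non-collinear momenta form a single irreducible representation of the algebra. The $2\to2$ superamplitude is therefore unique up to a factor, and equals $f\,\delta^2(\sum_i\pm u_i\eta_i)$. Commuting with $X$ multiplies it by $\sum_i\pm\xi_i\eta_i$.

The component lacking $\eta_i$ is linear in the other three $\xi$'s, vanishes for $\xi=u_\alpha$, and has coefficients of modulus $|f|\,|2p_i\cdot p_j|^{1/2}$. These properties identify it, up to a phase, with $f\,[i\,\Delta]$, the contraction of $\bar u_i$ with the spinor

$$
\Delta=\xi_1\bar u_1+\xi_2\bar u_2-\xi_3\bar u_3-\xi_4\bar u_4 .
$$

The binary collision term is then

$$
(\xi,C\xi)=\frac14\sum_{abcd}\int d\Pi\;|f|^2\sum_{i=1}^4W_i\,\big|[i\,\Delta]\big|^2 .
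\tag{4.2}
$$

Here $d\Pi$ is the invariant phase space of the four legs. The weight $W_i$ is a product of four factors $w=\sqrt{n(1\pm n)}$, with the statistics of the component lacking $\eta_i$.

Momentum conservation makes the supercharge a zero mode of (4.2). Moreover $\Delta$ vanishes linearly with the momentum transfer. This removes the single-particle widths of order $g^2T$, and with them the sensitivity to magnetic physics. Coherences that change helicity by 3/2 do not mix with $X$, since tree $2\to2$ amplitudes conserve total helicity and collinear splittings conserve angular momentum about their axis.

The logarithm comes from exchange of the gauge multiplet at $m_D^2\ll|t|\ll T^2$. There $\sum_{cd}|f|^2=4g^4c_{ab}\,s/t^2$, with $c_{ab}=\sum_{cd}|T^A_{ca}T^A_{db}|^2$. Let $u,u'$ be the incoming spinors. The transfer is $q=\zeta u\bar u'+\zeta^*u'\bar u$, with $|t|=|\zeta|^2s$, and it shifts the spinors by $\delta u=\zeta^*u'$ and $\delta u'=-\zeta u$. Regarding $\xi$ as a function of $(u,\bar u)$, we find to first order

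$$
\big|[1\,\Delta]\big|^2=s\,\big|\zeta(\xi_a-u\cdot\partial\xi_b)-\zeta^*\,\bar u\cdot\bar\partial\xi_b\big|^2,\qquad
W_1+W_3=-\tfrac12T\nu'(p)\,\nu(p'),
$$

where $\xi_b$ is evaluated at $p'$. Legs 2 and 4 contribute equally, and the $u$-channel doubles the result. Averaging over the phase of $\zeta$ and integrating with $dt/8\pi s$ gives

$$
(\xi,C\xi)=\frac{g^4LT}{8\pi}\sum_{ab}c_{ab}\int_p\int_{p'}\frac{-\nu'(p)\,\nu(p')}{pp'}
\Big\{|\xi_a-u\cdot\partial\xi_b|^2+|\bar u\cdot\bar\partial\xi_b|^2\Big\}.
\tag{4.3}
$$

All other processes add non-negative terms. In the pure gauge theory they carry no logarithm, as in Ref. [11].

Let $C_a$ be the quadratic Casimir. The bath integrals are $g^2\sum_ac_{ab}\int_p(-\nu')=C_bm_D^2$ and $g^2\sum_ac_{ab}\int_p\nu/p=\frac12C_bm_D^2$. The diagonal terms of (4.3) become

$$
\sum_a\kappa_a\int_p\frac1p\Big[\nu\big(|\partial\xi_a|^2+|\bar\partial\xi_a|^2\big)-\tfrac12\nu'|\xi_a|^2\Big],\qquad
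\kappa_a=\frac{g^2C_aTm_D^2L}{8\pi}.
$$

The first term is diffusion in the spinor space $\mathbb C^2$, and $\kappa_a$ is the usual momentum diffusion constant. The second is boson–fermion conversion by soft gaugino exchange. The cross term of (4.3) contains the angular average of $\xi_a^*u$, so it acts only on spin 1/2. There it has rank one, and the zero mode fixes its size.

Now put $\xi_a=\phi_a(p)\,u_\uparrow$ for spin 1/2, and $\xi_a=\phi_a(p)(\cos\theta-\frac13)u_\uparrow$ for spin 3/2. The angular factors in the norm are $1$ and $2/9$. For spin $\ell$ and radial function $\sqrt p\,\phi$, the gradient term is $p\,|(\sqrt p\,\phi)'|^2+\ell(\ell+1)|\phi|^2$. Omit the angular factor and a common $1/2\pi^2$. The norm is then $\sum_a\int dp\,p^3\nu|\phi_a|^2$, and after an integration by parts the collision term is $\sum_a\kappa_a\mathcal C[\phi_a]$, with

$$
\begin{aligned}
\mathcal C_{3/2}[\phi]&=\int dp\,\big[p^3\nu|\phi'|^2+(3p\nu-p^2\nu')|\phi|^2\big],\\
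\mathcal C_{1/2}[\phi]&=\int dp\,\big[p^3\nu|\phi'|^2-p^2\nu'|\phi-\bar\phi|^2\big].
\end{aligned}
\tag{4.4}
$$

Here $\bar\phi$ is the mean over $a$ and $p$ with weight $-\kappa_ap^2\nu'$.

We next need the sources, for which we use the conjugates of $j$ and $O$. The current has spin 3/2 and $\phi=1$.

The slow part of $O$ is a two-body operator. On a pair of multiplets, the forward interaction energy $E$ is a multiple of the identity, by irreducibility. The function $\mathcal F$ acts there as $m_\lambda g^2\partial E/\partial g^2$, so the relations (2.3) have the unique solution, up to a phase,

$$
O_\beta=m_\lambda\,g^2\frac{\partial E}{\partial g^2}\;\frac{u'_\beta\,\Theta^\dagger(\mathbf p)-u_\beta\,\Theta^\dagger(\mathbf p')}{\langle u\,u'\rangle}.
$$

The energy $E$ does not depend on the angle, and its thermal average is $m_a^2/2p$, with $m_a$ the asymptotic mass. Averaging $u'/\langle uu'\rangle$ over directions leaves the spinor orthogonal to $u$, divided by $2p$. Thus $O^\dagger$ has spin 1/2 and

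$$
\phi_a=\frac{m_\lambda}{4p^2}\,g^2\frac{\partial m_a^2}{\partial g^2}.
\tag{4.5}
$$

In the pure gauge theory $m_a^2=m_\infty^2=m_D^2/2=g^2NT^2/4$. Projecting (4.5) on the supercharge gives $\mu=m_\lambda g^2N/8\pi^2$, so that $\phi=\mu\pi^2T^2/2p^2$.

Upper bounds follow without any knowledge of $\Omega$. Let $\xi$ be orthogonal to the zero modes, and set $\xi'=\mathcal A^{-1}\xi$. Then ${\rm Re}(\xi,\xi')=(\xi',C\xi')$, and the Cauchy–Schwarz inequality gives

$$
{\rm Re}\,(\xi,\mathcal A^{-1}\xi)\le(\xi,C^{-1}\xi).
\tag{4.6}
$$

The substitution $\phi=ph$ turns $\mathcal C_{3/2}$ into $\int dp\,[p^5\nu h'^2-2p^4\nu'h^2]$. Dropping the first term and setting $T=1$,

$$
\max_\phi\Big\{2\int dp\,p^3\nu\phi-\mathcal C_{3/2}[\phi]\Big\}\le\frac12\int_0^\infty\frac{p^4\,dp}{\cosh p}=\frac{5\pi^5}{64}.
\tag{4.7}
$$

Each multiplet contributes $\int dp\,p^3\nu=\pi^4/8$ to $\mathcal E$ in the same normalization. For any theory in our class we obtain

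$$
D_s\le\frac{10\pi^2}{9}\,\frac{T}{g^2m_D^2L}\left\langle\frac1{C_a}\right\rangle ,
\tag{4.8}
$$

where the average is over multiplets. In $\mathcal N=4$ super-Yang–Mills theory this reads $D_s\le5\pi^2/(9g^4N^2LT)$. Dropping the gradient term in $\mathcal C_{1/2}$ also gives a convergent integral. Hence $\sigma_{1/2}$, like $\mu^2\mathcal ED_s$, is at most of order $m_\lambda^2T^3/L$.

The resulting upper bounds on both rates hold for all $k\ll g^2T$. For helicity 3/2 this is immediate from (4.6). For the Goldstino, the source (4.5) differs from that of $B$ by $\frac32\mu(1-\cos\theta)u_\uparrow=(3i\mu/2k)\mathcal Au_\uparrow$. This difference drops out of the real part, because $\mathcal A^\dagger u_\uparrow=-\mathcal Au_\uparrow$ and $B$ is orthogonal to $u_\uparrow$.

It remains to find $\Omega$, which we do for the pure gauge theory. It vanishes at order $g^2$, since $E$ commutes with each $\Theta$, and superpartners remain degenerate at order $g^3$ [16]. At order $g^4$ a logarithm can come from soft exchange or from collinear splitting.

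The soft shift is the principal value of $\int d\epsilon\,\gamma(\epsilon)/\epsilon$, where $\gamma$ is the rate with energy mismatch $\epsilon$. At this order $\gamma$ is even, because the soft gluon and gaugino weights are even under $q\to-q$. The soft shift therefore vanishes.

For a collinear splitting $1\to2+3$ with momentum fractions $x_1=1=x_2+x_3$, the energy denominator is [11]

$$
\delta E=\frac{p_\perp^2+m_\infty^2(1-x_2x_3)}{2p_1x_2x_3}.
$$

The squared amplitude is $2g^2N\,Kp_\perp^2/x_2x_3$, with $K$ the splitting function. The $p_\perp^2$ integral in second-order perturbation theory contains the term $-2Lm_\infty^2(1-x_2x_3)$. Per color, and summing over ordered daughters,

$$
(\xi,\Omega\xi)=\omega_0\sum\int_{p_1}\frac1{p_1}\int dx_2\,\frac{1-x_2x_3}{x_2x_3}\big[(KW)_{\rm split}-(KW)_{\rm merge}\big],\qquad
\omega_0=\frac{g^2Nm_\infty^2L}{8\pi^2}.
\tag{4.9}
$$

In this formula $K$ refers to the commutator with $X$, and $W$ is again the product of the factors $w$.

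One of the two directions has a superamplitude of degree two in $\eta$, and its reverse has degree one. In both, the three components have splitting functions $Rx_i$. Denote the multiplets containing the two gluon helicities by $\pm$. The gluon splitting functions $1/x_2x_3$ and $x_2^3/x_3$ give the following data, where the last column lists the statistics of the $\eta_1\eta_2\eta_3$ component of the degree-two direction.

| Splitting | Degree | $R$ | Statistics |
|---|---|---|---|
| $+\to++$ | one | $1/x_2x_3$ | F, B, B |
| $+\to+-$ | two | $x_2^2/x_3$ | B, F, B |

The CP conjugates have the opposite degrees. Multiply by $\sum\pm\xi_i\eta_i$ and subtract the degree-one direction from the degree-two direction. With $\phi_{ij}=\phi_i-\phi_j$, the result is

$$
Rp_1\Big[w_1w_2w_3|x_2\phi_{12}+x_3\phi_{13}|^2-\sum_{i<j}\tilde w_i\tilde w_jw_l\,x_ix_j|\phi_{ij}|^2\Big].
$$

Here $l$ is the third leg and a tilde reverses the statistics. Since $w_B=\nu\cosh(p/2T)$ and $w_F=\nu\sinh(p/2T)$, the addition formulas reduce this to

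$$
\tfrac12Rp_1\big[s_2x_2\nu_1\nu_2|\phi_{12}|^2+s_3x_3\nu_1\nu_3|\phi_{13}|^2-x_2x_3\nu_2\nu_3|\phi_{23}|^2\big],
$$

with $s_i=+1$ for B and $-1$ for F. We now collect the terms of (4.9) belonging to a pair of momenta $p,q$. In the normalization of (4.4),

$$
\begin{aligned}
(\xi,\Omega\xi)=\omega_0\!\int\! dp\,dq\,\nu(p)\nu(q)\Big\{&\tfrac12K_1\big(|\phi_+(p)-\phi_+(q)|^2-|\phi_-(p)-\phi_-(q)|^2\big)\\
&+K_2|\phi_+(p)-\phi_-(q)|^2\Big\},
\end{aligned}
\tag{4.10}
$$

$$
K_1=(p+q)\Big[1-\frac{pq}{(p-q)^2}\Big],\qquad K_2=(q-p)\Big[1+\frac{pq}{(p+q)^2}\Big].
$$

There is an independent check. For $p\ll T$ the diagonal part of (4.10) is a frequency $m_\infty^4L/4p^3$. The hard thermal loop dispersion relations [17] contain the logarithmic terms $-m_\infty^4L/4p^3$ for the gluino and $-m_\infty^4L/2p^3$ for the gluon. Their difference agrees in both size and sign.

Since $\omega_0T/\kappa=1/2\pi$, the shift $\Omega$ is of the same order as $C$ and must be kept. Equations (4.1), (4.4), (4.5) and (4.10) form the complete leading-logarithm problem.

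Set $T=1$, and let $J$ and $J'$ be the values of $\kappa\,{\rm Re}(\xi,\mathcal A^{-1}\xi)$ per multiplet at $\omega=k=0$, for the sources $\phi=1$ (spin 3/2) and $\phi=\pi^2/2p^2-1$ (spin 1/2). With $\kappa=g^4N^2LT^3/16\pi$ and $\mathcal E=\pi^2d_GT^4/8$, eq. (2.7) gives (1.1) with

$$
c_1=\frac{256\,J}{9\pi^3},\qquad c_2=\frac{3\pi^2}{16}\,c_1,\qquad c_3=\frac{J'+J/2}{2\pi^5}.
\tag{4.11}
$$

Equation (4.7) and the Appendix give $21.0\le J\le5\pi^5/64$ and $9.4\le J'\le32$. These are the ranges quoted in the Introduction.

The rates per mode are therefore enhanced over their hard values, by $1/g^6L^2$ for helicity 3/2 and by $1/g^2L^2$ for the Goldstino. The hard-momentum relation $\Gamma_\chi/\Gamma_{3/2}=m_\lambda^2/3m_{3/2}^2$ fails here by a factor of order $g^4$. Neither enhancement involves the mediation scale.

## 5. Appendix

In this Appendix we prove the remaining bounds on $J$ and $J'$. We set $T=1$, $r=p\nu\le1$, and

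$$
I_n=\int_0^\infty dp\,p^n\nu:\qquad I_1=\frac{\pi^2}4,\quad I_2=\frac72\zeta(3),\quad I_3=\frac{\pi^4}8,\quad I_4=\frac{93}2\zeta(5).
$$

The sources are symmetric under $\phi_+\leftrightarrow\phi_-$. The operator $\Omega$ maps a symmetric $\phi$ to the antisymmetric pair $\pm\omega_0\nu G[\phi]$, where

$$
G[\phi](p)=2\,{\rm P}\!\!\int_0^\infty dq\,r(q)\,q^2(q^2-5p^2)\,\frac{\phi(p)-\phi(q)}{(p^2-q^2)^2}.
$$

Eliminating the antisymmetric component $\psi$ gives

$$
J=\max_\phi\Big\{2\!\int\! p^3\nu\phi-\mathcal C_{3/2}[\phi]-\frac1{4\pi^2}\max_\psi\Big(2\!\int\!\nu\psi\,G[\phi]-\mathcal C_{3/2}[\psi]\Big)\Big\},
\tag{5.1}
$$

and likewise for $J'$. On antisymmetric functions $\bar\psi=0$, so $\mathcal C_{3/2}\ge4\int r\psi^2$ and $\mathcal C_{1/2}\ge\int r\psi^2$. The inner maximum is thus at most $\frac14\|G/p\|^2$ for spin 3/2 and $\|G/p\|^2$ for spin 1/2, in the norm of $L^2(0,\infty)$.

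We use the trial function $p+b(p)$, with $b=\alpha a^2/(a^2+p^2)$ and $a=1/5$. For the linear part, $G[p](0)=-2I_2$ and

$$
\frac{G[p](p)-G[p](0)}p={\rm P}\!\!\int_0^\infty dq\;q\,r(q)\Big[-\frac2{p-q}+\frac{4p}{(p+q)^2}\Big].
$$

On $q^{-1/2-i\tau}$ this kernel acts as multiplication by $2\pi[1+i(2\tau-\sinh\pi\tau)]/\cosh\pi\tau$, whose modulus is at most $2\pi$. Since $\|qr\|^2=\pi^4/30$, the left side has norm below $11.33$.

For the second part let $f=q^2r/(a^2+q^2)$ and $A=\int_0^\infty f\ge\pi^2/4-\pi a/2$. Then

$$
G[b]=2Ab+8p\,b\,H,\qquad H(p)=\frac12\,{\rm P}\!\!\int_{-\infty}^\infty\frac{f(q)\,dq}{p-q}.
$$

We choose $\alpha=I_2/A<1.954$, so that $G[p+b](0)=0$.

The function $f$ is the difference of $r$ and $a^2r/(a^2+q^2)$. Each of these is even, decreases for $q>0$, equals one at the origin, and has a positive Fourier transform. The corresponding part of $H$ therefore lies between $0$ and $\pi/2$ for $p>0$, and $|H|\le\pi/2$. It follows that

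$$
\frac{|G[b](p)-G[b](0)|}{p}\le\frac{2I_2\,p}{a^2+p^2}+4\pi b .
$$

The squared norm of the right side is $\pi I_2^2/a+8\pi I_2\alpha+4\pi^3\alpha^2a<579.5$. Adding the two norms,

$$
\|G[p+b]/p\|<35.41 .
\tag{5.2}
$$

For spin 3/2, a termwise comparison of Taylor series gives $3p\sinh p+p^2\cosh p\le4\sinh^2p$, that is, $3p\nu-p^2\nu'\le4$. Hence

$$
\mathcal C_{3/2}[b]\le\int(p^2b'^2+4b^2)=\frac{9\pi}8\alpha^2a<2.70 .
$$

Insert $\phi=(p+b)/2$ in (5.1) and multiply by four. The terms linear in $b$ combine to $-4\int pb\,r^2e^{-p}\ge-2\alpha a$. Therefore

$$
4J\ge4I_4-8I_3-2\alpha a-2.70-\frac{35.41^2}{16\pi^2}>84.0 .
$$

For spin 1/2 the source is $S=r(\pi^2/2-p^2)$. We have

$$
\int Sp=\frac{\pi^2}2I_2-I_4<-27.45,\qquad \int Sb\le\frac{\pi^3}4\alpha a<3.03,\qquad \mathcal C_{1/2}[p]=5I_3-\frac{9I_2^2}{2I_1}<28.6 .
$$

The cross term in $\mathcal C_{1/2}[p+b]$ is negative, because $p$ increases and $b$ decreases. Also $\mathcal C_{1/2}[b]\le\mathcal C_{3/2}[b]$. Optimizing the normalization of the trial function gives

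$$
J'\ge\frac{24.42^2}{28.6+2.7+31.8}>9.4 .
$$

For the upper bound we use (4.6). For any real $t$, write $\int S\phi=\int[S-t(p^3\nu)']\phi-t\int p^3\nu\phi'$. The bracket integrates to zero, so $\bar\phi$ may be subtracted from $\phi$ in the first term. Completing both squares in $\mathcal C_{1/2}$ gives

$$
J'\le t^2I_3+\int dp\,\frac{[S-t(p^3\nu)']^2}{-p^2\nu'}
=\frac{5\pi^5}{32}+t\big[72\beta(4)-6\pi^2\beta(2)+\pi^2I_2-2I_4\big]+t^2\Big[\frac{9\pi^3}8-I_3\Big].
$$

Here $\beta(2)=0.91597$ and $\beta(4)=0.98894$ are values of the Dirichlet beta function. The right side equals $47.82-37.95\,t+22.71\,t^2$, which is below $32$ at $t=5/6$.
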